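\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=30mm]{geometry}
\setlist{topsep=0.5ex,itemsep=0ex}
\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\dist}{dist}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\DD}{\mathcal{D}}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{obs}[thm]{Observation}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title{\bf Optimal Paths in the Product Structure Theorem\\ for Surfaces and Apex-Minor-Free Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dujmovi\'c \emph{et al.}\ [J.~ACM '20] proved that the graphs $G$ in a minor-closed class are contained in products $H\boxtimes P$, with $H$ of bounded treewidth and $P$ a path, precisely when the class excludes an apex graph. The path always needs $\Omega(\tw(G))$ vertices. We prove that this lower bound is attained by every graph in every such class: one can take $|V(P)|\leq\tw(G)+1$. So the product has the same treewidth as $G$ up to a constant factor, and $|V(P)|=O(\sqrt n)$ for $n$-vertex graphs. Hendrey and Wood came within a factor $n^\epsilon$ of this for planar graphs, and asked whether even $O(n^{1-\epsilon})$ is possible on other surfaces or for apex-minor-free graphs. Our bound also holds for minor-free graphs of bounded degree, and for the torsos in the product structure of any proper minor-closed class. We show that short paths do not follow from product structure alone: the product of a tree and a path may need a path of length $\Omega(n)$. Finally, we disprove a conjecture of Hendrey and Wood on the size of $H$.
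\end{abstract}

\section{Introduction}

A product structure theorem places every graph of a class inside the product of two graphs that are much easier to handle, namely a graph of bounded treewidth and a path. The \emph{strong product} $A\boxtimes B$ has vertex-set $V(A)\times V(B)$, and two distinct pairs are adjacent when they are equal or adjacent in each coordinate. A graph is \emph{contained} in another if it is isomorphic to a subgraph of it. A graph $X$ is \emph{apex} if deleting at most one vertex makes it planar. We write $\tau(X)$ for the minimum size of a vertex cover of $X$. The letter $P$ always denotes a path, and $P_m$ is the path on $m$ vertices.

The next theorem is due to Dujmovi\'c, Joret, Micek, Morin, Ueckerdt and Wood~\cite{DJMMUW20}. The bound on $\tw(H)$ in (b) is due to Illingworth, Scott and Wood~\cite{ISW24}.

\begin{thm}[\cite{DJMMUW20,ISW24}]\label{Known}
\begin{enumerate}[(a)]
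\item Every planar graph is contained in a product $H\boxtimes P\boxtimes K_3$ with $\tw(H)\leq3$.
\item For every apex graph $X$ there is an integer $c$ such that every $X$-minor-free graph is contained in a product $H\boxtimes P\boxtimes K_c$ with $\tw(H)\leq\max\{\tau(X),2\}$.
\item There are no constants $t,c$ such that every apex graph is contained in a product $H\boxtimes P\boxtimes K_c$ with $\tw(H)\leq t$.
\end{enumerate}
\end{thm}

Part (b) covers the graphs on any fixed surface. The theorem has settled long-standing questions on queue layouts~\cite{DJMMUW20}, nonrepetitive colourings~\cite{DEJWW20} and adjacency labelling~\cite{DEGJMM21}, among others. However, the product that it supplies can have far larger treewidth than the graph it describes, because there is no control over the length of $P$.

Call $(\tw(H)+1)c$ the \emph{breadth} of the product $H\boxtimes P\boxtimes K_c$. If $G$ is contained in a product of breadth $w$, then
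\begin{equation}\label{Trivial}
\tw(G)+1\leq\tw(H\boxtimes P\boxtimes K_c)+1\leq w\,|V(P)|.
\end{equation}
So bounded breadth forces $|V(P)|=\Omega(\tw(G))$. Dujmovi\'c, Morin, Wood and Worley~\cite{DMWW} asked whether each planar graph $G$ lies in a product of bounded breadth and treewidth $O(\tw(G))$. Hendrey and Wood~\cite{HW25} gave the first sublinear bounds on $|V(P)|$. For an $n$-vertex planar graph they obtained breadth $O(\frac1\epsilon)$ with $|V(P)|=O(\frac1\epsilon\tw(G)\,n^\epsilon)$, and breadth $O(\log n)$ with $|V(P)|=O(\tw(G)\log n)$. They posed three problems:
\begin{enumerate}[(Q1)]
\item Is $|V(P)|=O(\sqrt n)$, or even $O(\tw(G))$, possible for planar graphs?
\item Can $|V(H)|$ be taken to be linear in the path-partition-width of $G$?
\item Is $|V(P)|=O(n^{1-\epsilon})$ possible, for some $\epsilon>0$, for graphs on a fixed surface and for apex-minor-free graphs?
\end{enumerate}

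Our main theorem says that \eqref{Trivial} is the only obstruction, in the full generality of Theorem~\ref{Known}(b) and with the same bound on $\tw(H)$.

\begin{thm}\label{Main}
For every apex graph $X$ there is an integer $c$ such that every $X$-minor-free graph $G$ is contained in $H\boxtimes P\boxtimes K_c$, where
\[\tw(H)\leq\max\{\tau(X),2\}\qquad\text{and}\qquad|V(P)|\leq\tw(G)+1.\]
More generally, for every integer $m\geq1$, $G$ is contained in $H\boxtimes P_m\boxtimes K_{c\lceil(\tw(G)+1)/m\rceil}$ for some graph $H$ with $\tw(H)\leq\max\{\tau(X),2\}$.
\end{thm}

By \eqref{Trivial}, the order of the complete graph is optimal up to a factor depending only on $X$, for every individual $G$ and every $m$. The case $m=1$ is a theorem of~\cite{ISW24}, and large $m$ gives Theorem~\ref{Known}(b). Since $\tw(G)=O(\sqrt n)$ for graphs excluding a fixed minor~\cite{AST90}, Theorem~\ref{Main} answers (Q3) with the best possible exponent. Its planar case answers (Q1) and the question in~\cite{DMWW}. Together with Theorem~\ref{Known}(c), it gives a characterisation.

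\begin{cor}
The following are equivalent for a minor-closed class $\GG$:
\begin{enumerate}[(a)]
\item some apex graph is not in $\GG$;
\item the graphs in $\GG$ are contained in products of bounded breadth;
\item each $G\in\GG$ is contained in a product of bounded breadth and treewidth $O(\tw(G))$.
\end{enumerate}
\end{cor}

The core of the proof is the case of surfaces, where the constants are explicit and the bound on the path does not depend on the genus.

\begin{thm}\label{Genus}
Every graph $G$ of Euler genus $g$ is contained in each of the following products, where $|V(P)|\leq24\tw(G)+37$:
\begin{enumerate}[(a)]
\item $H\boxtimes P\boxtimes K_{\max\{36g,9\}}$ with $\tw(H)\leq4$, where $H$ is planar and $\tw(H)\leq3$ if $g=0$;
\item $H\boxtimes P\boxtimes K_{72(g+1)^2}$ with $H$ planar and $\tw(H)\leq3$.
\end{enumerate}
\end{thm}

There are two standard product structure theorems for an arbitrary excluded minor. One assumes bounded degree~\cite{DEMWW22}, and the other allows clique-sums and a few exceptional vertices~\cite{DJMMUW20}. Both hold with short paths.

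\begin{thm}\label{Degree}
For all integers $t\geq4$ and $\Delta\geq1$ there is an integer $c$ such that every $K_t$-minor-free graph $G$ of maximum degree at most $\Delta$ is contained in $H\boxtimes P\boxtimes K_c$, where $\tw(H)\leq t-2$ and $|V(P)|\leq\tw(G)+1$.
\end{thm}

\begin{thm}\label{General}
For every integer $t\geq1$ there is an integer $c$ such that every $K_t$-minor-free graph $G$ has a tree-decomposition in which each torso, after the deletion of at most $c$ vertices, is contained in some $H\boxtimes P$ with $\tw(H)\leq c$ and $|V(P)|\leq\tw(G)+1$.
\end{thm}

One might hope for a general procedure that shortens the path in any product. The next theorem rules this out.

\begin{thm}\label{Lower}
Let $w,N\geq1$ be integers. For each of the following graphs $G$, every product of breadth at most $w$ that contains $G$ has $|V(P)|\geq N/w$:
\begin{enumerate}[(a)]
\item $G=T\boxtimes P_N$, where $T$ is the complete ternary tree of height $10w$;
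\item a certain graph $G$ of treewidth at most $3w+1$ that is apex, is $1$-planar, and is contained in a product of breadth $3$.
\end{enumerate}
\end{thm}

By (a), bounded breadth can require $\Omega(n)$ vertices in $P$, and a path with $n^{1-\epsilon}$ vertices can require breadth $\Omega(\epsilon\log n)$. By (b), no bound in terms of treewidth holds for all $K_6$-minor-free graphs with product structure, nor for $1$-planar graphs. For $k$-planar graphs and related classes we nevertheless obtain $|V(P)|\leq\lceil\sqrt n\rceil$ in Section~\ref{sec:Shallow}. We answer (Q2) negatively in Section~\ref{sec:Lower}.

Here is an outline of the proof. We need a layering with few layers, and a partition whose parts have few vertices in each layer. The usual proofs fix the layering first. We build the two together. On a triangulated surface we follow the tripod method of~\cite{DJMMUW20}, which develops an argument of Pilipczuk and Siebertz~\cite{PS21}. At each step a new part is attached to three arcs on the boundary of an unexplored region, and only the vertices of this part receive layer numbers. These numbers must stay in a fixed interval of length $O(\tw(G))$ centred at $0$.

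Two ideas make this possible. First, we make the layer numbers move \emph{towards} $0$ as we leave the explored set. So they do not drift as the steps accumulate, and beyond the place where they reach $0$ we are free to choose them. Second, if the tripod given by Sperner's Lemma reaches too far into this free zone, then a parity argument finds a cycle of small diameter in the free zone that sees all three arcs. We start a new breadth-first search on this cycle, and use it to join three truncated legs. Inserting new roots is the idea behind the seeds of Hendrey and Wood~\cite{HW25}, although our roots are chosen differently and serve for only one step. Euler characteristic shows that at most $g$ steps behave differently from the planar case. To pass from surfaces to excluded minors, we use the structure theorem of Dvo\v{r}\'ak and Thomas~\cite{DT14}, after discarding enough virtual edges to control the treewidth of each torso.

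\section{Tree-decompositions}

Graphs are finite and simple. For $D\subseteq V(G)$, let $N(D)$ be the set of vertices outside $D$ with a neighbour in $D$. A \emph{tree-decomposition} of $G$ is a family $(B_x:x\in V(T))$ of subsets of $V(G)$, called \emph{bags}, indexed by a tree $T$, such that every edge lies in a bag and the bags containing any given vertex form a non-empty subtree. Its \emph{width} is the maximum bag size minus $1$, and $\tw(G)$ is the minimum possible width. Its \emph{adhesion} is the maximum of $|B_x\cap B_y|$ over $xy\in E(T)$. The \emph{torso} at $x$ is obtained from $G[B_x]$ by making $B_x\cap B_y$ a clique for each neighbour $y$ of $x$. We use the following standard facts.
\begin{enumerate}[(T1)]
\item The bags that meet a connected subgraph form a subtree. Pairwise intersecting subtrees have a common node. In particular, every clique lies in a bag.
\item If no bag meets both of two connected subgraphs, then they are separated by a subset of a bag that is disjoint from both.
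\end{enumerate}

Say that a tree-decomposition of a graph $\Gamma$ is \emph{$d$-local} if any two vertices that are joined by a path inside one bag are at distance at most $d$ in $\Gamma$. The bags may be large. This allows us to triangulate a surface without having to bound the treewidth of the result.

Surfaces are compact and connected, and have no boundary unless stated otherwise; see~\cite{MT01} for background. A \emph{triangulation} is a graph on at least four vertices embedded in a surface so that each face is a disc bounded by a $3$-cycle.

\begin{lem}\label{Triangulate}
Let $G$ be a graph of treewidth at most $k$, where $k\geq1$, embedded in a surface of Euler genus at most $g$. Then $G$ is a subgraph of a triangulation $\Gamma$ of a surface of Euler genus at most $g$, such that $\Gamma$ has a $(4k+6)$-local tree-decomposition. The cyclic order of the edges of $G$ at each vertex is unchanged, up to reversal.
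\end{lem}

\begin{proof}
Add vertices until there are at least three, and then join distinct components by edges drawn in faces until $G$ is connected. The treewidth stays at most $k$. The embedding scheme of $G$ determines a cellular embedding in a surface of Euler genus at most $g$. Each facial walk $v_1\dots v_q$ has $q\geq3$. Inside this face, add a cycle $u_1\dots u_q$ and a vertex $z$, and join $u_i$ to $v_i$, $v_{i+1}$ and $z$, with indices modulo $q$. Doing this in every face gives a triangulation $\Gamma$.

Take a tree-decomposition of $G$ of width at most $k$ and add all the new vertices to every bag. A path inside a bag has at most $k+1$ vertices of $G$. Consecutive such vertices on the path are adjacent or lie on a common face of $G$, so their distance is at most $4$. A new vertex is within distance $3$ of every vertex in or on its face. Hence the ends of the path are at distance at most $4k+6$.
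\end{proof}

The next lemma is our only use of locality. Sets of edges are added modulo $2$. For a set $M$ of edges, $V(M)$ is the set of their ends, and $\partial M$ is the set of vertices incident with an odd number of them. The lemma is close in spirit to results of Wei{\ss}auer~\cite{W18} on cycles that are sums of short cycles, and to Gromov's bound on filling radius in terms of width~\cite{Gromov}.

\begin{lem}\label{Split}
Let $\Gamma$ be a graph with a $d$-local tree-decomposition, and let $M\subseteq E(\Gamma)$ be a sum of triangles. Then $M$ is a sum of cycles $C$ such that the vertices of $C$ are at distance at most $d$ from each other, and each is at distance at most $d$ from $V(M)$.
\end{lem}

\begin{proof}
Let $(B_x:x\in V(T))$ be the decomposition. Write $M$ as a sum of triangles. Assign each of these triangles, and each edge of $M$, to one node whose bag contains it. Let $S_x$ be the sum of the triangles assigned to $x$, and let $M_x$ be the set of edges assigned to $x$. Then $\sum_x(S_x+M_x)=\emptyset$.

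For $e\in E(T)$, let $T_e$ be a component of $T-e$, and put $L_e:=\sum_{x\in V(T_e)}(S_x+M_x)$. Both components give the same set $L_e$. So each edge of $L_e$ lies in a bag on either side of $e$, and hence in the bags at both ends of $e$. Moreover,
\[\partial L_e=\sum_{x\in V(T_e)}\partial M_x\subseteq V(M).\]
Obtain $L'_e$ from $L_e$ by deleting the components that avoid $V(M)$. Then $\partial L'_e=\partial L_e$. By locality, each vertex of $L'_e$ is within distance $d$ of $V(M)$.

For $x\in V(T)$, put $C_x:=M_x+\sum_{e\ni x}L'_e$. Each $L'_e$ occurs in two of these sums, so $\sum_xC_x=M$. Taking $T_e$ to be the component avoiding $x$ for each $e\ni x$, we find that $\partial C_x=\sum_{y\in V(T)}\partial M_y=\partial M=\emptyset$. Thus $C_x$ is a sum of cycles formed from its own edges. These cycles lie inside $B_x$, so they have the required properties.
\end{proof}

\section{Products, partitions and layerings}

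A \emph{layering} of $G$ is a function $\lambda\colon V(G)\to\ZZ$ with $|\lambda(v)-\lambda(w)|\leq1$ for every edge $vw$. Its \emph{layers} are the sets $\lambda^{-1}(i)$. It \emph{has $m$ layers} if its values lie among $m$ consecutive integers. An \emph{$H$-partition} of $G$ is a partition of $V(G)$ into possibly empty parts indexed by $V(H)$, such that each edge of $G$ lies in one part or joins parts whose indices are adjacent in $H$. The \emph{$\lambda$-width} of a set of vertices is the maximum number of its elements in one layer. The $\lambda$-width of a partition or tree-decomposition is the maximum $\lambda$-width of a part or bag.

\begin{obs}[\cite{DJMMUW20}]\label{Product}
A graph is contained in $H\boxtimes P_m\boxtimes K_c$ if and only if it has a layering $\lambda$ with $m$ layers and an $H$-partition of $\lambda$-width at most $c$. In that case it has a tree-decomposition of $\lambda$-width at most $(\tw(H)+1)c$.
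\end{obs}

For minor-free graphs, one can also go from tree-decompositions back to partitions. Let $K^*_{s,t}$ be the complete join of $K_s$ and an independent set of $t$ vertices. Part (a) below follows from \cite[Theorem~12]{ISW24}, and part (b) from Theorem~27 in the arXiv version of that paper.

\begin{thm}[\cite{ISW24}]\label{ISW}
Let $s,t\geq2$, and let $\DD$ be a tree-decomposition of a graph $G$.
\begin{enumerate}[(a)]
\item If $G$ is $K_{s+2}$-minor-free, then $G$ has an $H$-partition with $\tw(H)\leq s$ in which each part lies in one bag of $\DD$.
\item If $G$ is $K^*_{s,t}$-minor-free, then $G$ has an $H$-partition with $\tw(H)\leq s$ in which each part lies in the union of at most $t-1$ bags of $\DD$. If $s=3$ then $H$ can be taken to be planar.
\end{enumerate}
\end{thm}

We shall merge layers and fold layerings.

\begin{lem}\label{Reshape}
Let $\lambda$ be a layering of $G$, and let $\DD$ be a tree-decomposition of $\lambda$-width at most $c$.
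\begin{enumerate}[(a)]
\item If $\lambda$ has $M$ layers, then for each $m\geq1$ there is a layering $\lambda'$ with $m$ layers such that $\DD$ has $\lambda'$-width at most $c\lceil M/m\rceil$.
\item If each bag lies within $M$ consecutive layers, then there is a layering $\lambda'$ with $M+1$ layers such that $\DD$ has $\lambda'$-width at most $2c$.
\end{enumerate}
\end{lem}

\begin{proof}
For (a), merge groups of $\lceil M/m\rceil$ consecutive layers. For (b), let $\lambda'(v)$ be the distance from $\lambda(v)$ to the nearest multiple of $2M$. This distance takes each value at most twice on any $M$ consecutive integers.
\end{proof}

The next two lemmas carry the work of the paper. They are proved in Sections~\ref{sec:Surfaces} and~\ref{sec:Minors}.

\begin{lem}\label{SurfaceLemma}
Let $\Gamma$ be a triangulation of a surface of Euler genus $g$ that has a $d$-local tree-decomposition, where $d\geq1$. Then there are a layering $\lambda$ of $\Gamma$ with $6d+1$ layers, a set $Z\subseteq V(\Gamma)$ of $\lambda$-width at most $36g$, and an $H_0$-partition of $\Gamma-Z$ of $\lambda$-width at most $9$, where $\tw(H_0)\leq3$. If $g=0$ then $H_0$ is planar. In particular, $\Gamma$ has a tree-decomposition of $\lambda$-width at most $36(g+1)$.
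\end{lem}

\begin{lem}\label{MainLemma}
Let $\GG$ be the class of $X$-minor-free graphs for some apex graph $X$, or the class of $K_t$-minor-free graphs of maximum degree at most $\Delta$ for some $t$ and $\Delta$. Then there is an integer $c$ such that every $G\in\GG$ has a layering $\lambda$ with $c(\tw(G)+1)$ layers and a tree-decomposition of $\lambda$-width at most $c$.
\end{lem}

\begin{proof}[Proof of Theorems~\ref{Main} and~\ref{Degree}]
By Lemmas~\ref{MainLemma} and~\ref{Reshape}(a), $G$ has a layering $\lambda$ with $m$ layers and a tree-decomposition of $\lambda$-width at most $c^2\lceil(\tw(G)+1)/m\rceil$. For Theorem~\ref{Main}, note that $X$ is contained in $K^*_{s,t}$ with $s=\max\{\tau(X),2\}$ and $t=|V(X)|+2$, and apply Theorem~\ref{ISW}(b) and Observation~\ref{Product}. For Theorem~\ref{Degree}, take $m=\tw(G)+1$ and use Theorem~\ref{ISW}(a) instead.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Genus}]
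We may assume that $G$ has an edge. Apply Lemmas~\ref{Triangulate} and~\ref{SurfaceLemma} with $d=4\tw(G)+6$, which gives $24\tw(G)+37$ layers. For (a), use $Z$ as one further part if it is non-empty. For (b), recall that $G$ is $K_{3,2g+3}$-minor-free by Euler's formula, and apply Theorem~\ref{ISW}(b) with $s=3$ and $t=2g+3$.
\end{proof}

\section{Extending a layering}

Throughout this section and the next, $\Gamma$ is a triangulation with a $d$-local tree-decomposition, where $d\geq1$. Distances are measured in $\Gamma$. A partial function $\lambda$ on $V(\Gamma)$ is \emph{admissible} if it is the restriction of a layering of $\Gamma$ and takes values in $[-3d,3d]$.

Let $J$ be a non-empty subgraph of $\Gamma$ of minimum degree at least $2$. Cut the surface along $J$; that is, glue the triangular faces of $\Gamma$ to one another only along the edges outside $J$. The resulting components are the \emph{regions} of $J$. Each region $F$ is a triangulated surface with non-empty boundary. The boundary consists of disjoint cycles, which correspond to facial walks of $J$ and so have length at least $3$.

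Each vertex outside $J$ is an interior vertex of exactly one region. The boundary vertices are copies of vertices of $J$. Distinct copies of a vertex are distinct vertices of the regions, but they inherit the values of functions on $V(\Gamma)$ and membership of subsets of $V(\Gamma)$. A \emph{chord} of $F$ is a non-boundary edge of $F$ with both ends on the boundary. A \emph{claw} in $F$ is a tree in $F$ with exactly three leaves, such that the leaves are boundary vertices and all its other vertices are interior.

\begin{lem}\label{Claw}
Let $\lambda\colon V(J)\to\ZZ$ be admissible. Let $F$ be a region of $J$ that has an interior vertex and no chord. Suppose that the vertices of one boundary cycle of $F$ are partitioned into three non-empty subpaths $A_1,A_2,A_3$. Then there is a claw $Y$ in $F$, with set $X$ of interior vertices, such that:
\begin{enumerate}[(a)]
\item one leaf of $Y$ is in $A_2$, one is in $A_3$, and the third is in neither;
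\item $\lambda$ has an admissible extension to $V(J)\cup X$ for which $X$ has $\lambda$-width at most $9$.
\end{enumerate}
\end{lem}

\begin{proof}
\emph{Heights.} For $v\in V(\Gamma)$, define
\[\lambda^+(v):=\min_{u\in V(J)}\bigl(\lambda(u)+\dist(u,v)\bigr),\qquad
\lambda^-(v):=\max_{u\in V(J)}\bigl(\lambda(u)-\dist(u,v)\bigr).\]
These are the usual extremal Lipschitz extensions~\cite{McShane}. Since $\lambda$ is the restriction of a layering, both are layerings that extend $\lambda$, and $\lambda^-\leq\lambda^+$. Define the \emph{height} of $v$ by
\[h(v):=\min\{\lambda^+(v),-\lambda^-(v)\}=\min_{u\in V(J)}\bigl(\dist(u,v)-|\lambda(u)|\bigr).\]
Then $h$ is a layering, $h\geq-3d$ everywhere, and $h\leq0$ on $V(J)$. Let $\mu_0(v)$ be the median of $\lambda^-(v)$, $0$ and $\lambda^+(v)$. Then $\mu_0$ is a layering that extends $\lambda$, and
\[|\mu_0(v)|=\max\{-h(v),0\}.\]

Let $\varphi$ be any layering of $\Gamma$ that vanishes wherever $h\leq0$. Then $\mu:=\mu_0+\varphi$ is a layering that extends $\lambda$. Indeed, on each edge, either $h\geq0$ at both ends or $h\leq0$ at both ends, so one of the two summands vanishes at both ends. Also,
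\begin{equation}\label{Absolute}
\text{if }\varphi(v)=\max\{h(v),0\},\text{ then }|\mu(v)|=|h(v)|.
\end{equation}
We shall choose $\varphi$ and $Y$, and extend $\lambda$ by the values of $\mu$ on $X$.

\medskip
\emph{Colours.} Each vertex $v\notin V(J)$ has a neighbour of height $h(v)-1$, namely the next vertex on a shortest path to a vertex $u$ that attains the minimum defining $h(v)$. Fix one such neighbour as the parent of $v$. For an interior vertex $v$ of $F$, following parents gives a path $R(v)$ in $F$ that ends at the first boundary vertex it meets. The height strictly decreases along $R(v)$. For a boundary vertex $v$, let $R(v)$ be the one-vertex path.

Give colour $2$ to the vertices of $A_2$, colour $3$ to those of $A_3$, and colour $1$ to all other boundary vertices of $F$. Give each interior vertex $v$ the colour of the boundary vertex of $R(v)$. So each path $R(v)$ is monochromatic. Call an edge \emph{marked} if its ends have colours $2$ and $3$, and call a face \emph{rainbow} if it has all three colours. A face has an odd number of marked edges if and only if it is rainbow. Exactly one boundary edge is marked. Hence $F$ has an odd number of rainbow faces.

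\medskip
\emph{Case 1: some rainbow face $v_1v_2v_3$ has all heights at most $2d$.} Some $v_j$ is interior, since otherwise all three edges of the face would be boundary edges and $F$ would be this single face. The paths $R(v_1),R(v_2),R(v_3)$ are disjoint. Together with the two edges of the face at $v_j$, they form a claw $Y$ satisfying (a). Take $\varphi:=\max\{h,0\}$. By \eqref{Absolute}, on each path $R(v_i)$ we have $|\mu|\leq3d$, and $\mu$ takes each value at most twice. So (b) holds.

\medskip
\emph{Case 2: every rainbow face has a vertex of height greater than $2d$.} Consider the faces of $F$ that have a vertex of height greater than $2d$, and let $M$ be the sum of their boundaries. All vertices of these faces have positive height, so they are interior, and we may regard $M$ as a sum of triangles of $\Gamma$. These faces include all the rainbow faces, so $M$ has an odd number of marked edges. Each edge of $M$ lies on one face with a vertex of height greater than $2d$, and on another face with no such vertex. Hence every vertex of $V(M)$ has height exactly $2d$.

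Write $M$ as a sum of cycles as in Lemma~\ref{Split}. A path of length at most $d$ starting in $V(M)$ has all heights in $[d,3d]$, so it avoids $J$ and stays in the interior of $F$. Thus all these cycles lie in the interior of $F$, and are coloured. One of them has an odd number of marked edges, and so uses all three colours. We obtain interior vertices $v_1,v_2,v_3$ of colours $1,2,3$ such that
\[d\leq h(v_i)\leq3d\qquad\text{and}\qquad\dist(v_i,v_j)\leq d\qquad\text{for all }i,j.\]
Put $s:=v_1$, and take
\[\varphi(v):=\max\bigl\{0,\min\{h(v),\dist(s,v)\}\bigr\}.\]
This is a layering that vanishes wherever $h\leq0$.

Let $w_i$ be the last vertex of $R(v_i)$ with $h(w_i)\geq\dist(s,w_i)$. It exists because $v_i$ satisfies this inequality. Let $Q_i$ be a shortest path from $w_i$ to $s$. Each vertex $x$ of $Q_i$ satisfies
\[h(x)\geq h(w_i)-\dist(x,w_i)\geq\dist(s,w_i)-\dist(x,w_i)=\dist(s,x).\]
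Since also $h(s)\geq1$, all heights on $Q_i$ are positive. So $Q_i$ lies in the interior of $F$, and $\mu(x)=\dist(s,x)$ on $Q_i$. Thus $\mu$ is injective on $Q_i$, with values between $0$ and $h(w_i)\leq3d$.

Let $R_i$ be the subpath of $R(v_i)$ from $w_i$ to the boundary. On $R_i-w_i$ we have $h<\dist(s,\cdot)$, so \eqref{Absolute} applies. Hence $|\mu|\leq3d$ on $R_i-w_i$, and $\mu$ takes each value at most twice there.

The union of $Q_1,Q_2,Q_3,R_1,R_2,R_3$ is a connected subgraph of $F$. It has exactly three boundary vertices, one of each colour and each of degree $1$. A minimal connected subgraph of it containing these three vertices is a claw $Y$ satisfying (a). On the interior vertices of $Y$, the function $\mu$ takes each value at most $3(1+2)=9$ times. So (b) holds.
\end{proof}

\section{Surfaces}\label{sec:Surfaces}

For a region $F$, let $\beta(F):=1-\chi(F)$, where $\chi$ is the Euler characteristic. Since $F$ is connected and has non-empty boundary, $\beta(F)\geq0$. We first record what happens when a region is cut further.

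\begin{lem}\label{Cut}
Let $Y$ be a chord or a claw in a region $F$ of $J$, and let $j\in\{2,3\}$ be its number of leaves. Suppose that adding $Y$ to $J$ replaces $F$ by the regions $F_1,\dots,F_q$. Then
\[q\leq j\qquad\text{and}\qquad\beta(F_1)+\dots+\beta(F_q)=\beta(F)+q-j.\]
If $q=j$, then the leaves of $Y$ lie on one boundary cycle $C$ of $F$, and divide it into $j$ segments. In this case, each $F_i$ has one boundary cycle formed by one of these segments and the path in $Y$ between its ends, and its other boundary cycles are boundary cycles of $F$ different from $C$.
\end{lem}

\begin{proof}
Cutting along $Y$ doubles each edge and each leaf of $Y$, and replaces each other vertex of degree $\delta$ in $Y$ by $\delta$ copies. As $Y$ is a tree, the total Euler characteristic increases by $j-1$. This gives the equation.

The copies of the edges of $Y$ form $j$ paths on the new boundary, which we call \emph{sides}. For a chord they are two copies of the chord, and for a claw there is one side for each pair of leaves. Since $F$ is connected, each $F_i$ contains a side. So $q\leq j$.

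Suppose that $q=j$, so that each $F_i$ contains exactly one side. Follow the boundary of $F_i$ onwards from an end of this side. It runs along the old boundary until it first meets a leaf of $Y$, and there it enters a side, which must be the same side. So the two ends of each side are joined by a segment of the old boundary with no leaf in its interior. The remaining assertions follow.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{SurfaceLemma}]
We maintain the following objects:
\begin{itemize}
\item a subgraph $J$ of minimum degree at least $2$, and an admissible function $\lambda$ on $V(J)$;
\item a partition of $V(J)$ into \emph{parts}, each inducing a connected subgraph of $\Gamma$ and having $\lambda$-width at most $9$;
\item a set $Z$ that is a union of parts;
\item a tree $T$ whose nodes carry \emph{bags} of at most four parts each, such that the bags containing any given part form a non-empty subtree.
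\end{itemize}
Each region $F$ of $J$ will have the following property.
\begin{enumerate}[$(\star)$]
\item There are a boundary cycle $C$ of $F$, a partition of $V(C)$ into non-empty subpaths $A_1,A_2,A_3$, and parts $X_1,X_2,X_3$ in a common bag (not necessarily distinct), such that $V(A_i)\subseteq X_i\cup Z$ for each $i$, and all other boundary cycles of $F$ lie in $Z$.
\end{enumerate}
This property survives when $Z$ grows, and it holds trivially if the whole boundary of $F$ lies in $Z$.

Initially, $J$ is the boundary of one face, $\lambda=0$ on $V(J)$, the only part is $V(J)$, the set $Z$ is empty, and $T$ has one node. The two regions satisfy $(\star)$. Their Euler characteristics sum to $2-g$, so their values of $\beta$ sum to $g$.

While some region $F$ has an interior vertex, take $C$, $A_i$ and $X_i$ as in $(\star)$, and proceed as follows. If $F$ has a chord, let $Y$ be one. Otherwise, let $Y$ be the claw from Lemma~\ref{Claw}, and extend $\lambda$ as in that lemma. In the latter case, make the set $X$ of interior vertices of $Y$ a new part, and attach a new leaf with bag $\{X_1,X_2,X_3,X\}$ to a node of $T$ whose bag contains $X_1,X_2,X_3$. In both cases, add $Y$ to $J$. With $j$ and $q$ as in Lemma~\ref{Cut}, we verify $(\star)$ for the new regions.

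\emph{Suppose that $q<j$.} Add $X_1,X_2,X_3$ to $Z$, and also $X$ if $Y$ is a claw. The whole boundary of each new region now lies in $Z$. Call such a step \emph{exceptional}.

\emph{Suppose that $q=j=3$.} By Lemmas~\ref{Claw}(a) and~\ref{Cut}, the leaves of $Y$ lie on $C$, one in each $A_i$. So each new region has a boundary cycle formed by a subpath of some $A_a$, a subpath of another $A_b$, and a non-empty path in $X$. Its other boundary cycles lie in $Z$. Thus $(\star)$ holds with the parts $X_a,X_b,X$.

\emph{Suppose that $q=j=2$.} The ends of the chord lie on one boundary cycle. If this is not $C$, then the new region containing $C$ inherits $(\star)$, and the boundary of the other new region lies in $Z$. If it is $C$, then each new region has a boundary cycle formed by the chord and a subpath of $C$, and its other boundary cycles lie in $Z$. This subpath splits into at most four maximal pieces each contained in one $A_i$. If there are four, then the first and last come from the same $A_i$, and the chord joins them into one path. So the new cycle splits into at most three paths, each lying in some $X_i\cup Z$. As its length is at least $3$, we can refine this to exactly three paths, giving $(\star)$.

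Each step adds an edge to $J$, so the process ends, and then $V(J)=V(\Gamma)$. Now $\lambda$ is a layering of $\Gamma$ with values in $[-3d,3d]$. By Lemma~\ref{Cut}, the sum of $\beta$ over all regions never increases, and it decreases at every exceptional step. So there are at most $g$ exceptional steps. Thus $Z$ is a union of at most $4g$ parts, and has $\lambda$-width at most $36g$.

Let $H_0$ be the graph whose vertices are the parts outside $Z$, two being adjacent when an edge of $\Gamma$ joins them. Consider adjacent parts $X'$ and $X$, with $X$ created later, in a region $F$. At that time some vertex of $X'$ had a copy on the boundary of $F$. By $(\star)$, $X'$ was one of $X_1,X_2,X_3$, so $X'$ and $X$ share a bag. Hence the bags, restricted to $V(H_0)$, form a tree-decomposition of $H_0$ of width at most $3$. Since the parts are connected, $H_0$ is a minor of $\Gamma$, so it is planar if $g=0$. Finally, replacing each bag by the union of its parts and $Z$ gives a tree-decomposition of $\Gamma$ of $\lambda$-width at most $36+36g$.
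\end{proof}

\section{Excluded minors}\label{sec:Minors}

An \emph{$a$-almost-embedding} of a graph $G$ consists of a set $A$ of at most $a$ \emph{apex vertices} and subgraphs $G_0,G_1,\dots,G_p$, where $p\leq a$, such that:
\begin{itemize}
\item $G-A=G_0\cup G_1\cup\dots\cup G_p$, and the \emph{vortices} $G_1,\dots,G_p$ are pairwise disjoint;
\item $G_0$ is embedded in a surface of Euler genus at most $a$, which contains pairwise disjoint closed discs $O_1,\dots,O_p$;
\item for each $j\geq1$, the disc $O_j$ meets $G_0$ exactly in the vertices of $G_0\cap G_j$, which lie on its boundary in some order $x_1,\dots,x_n$, and $G_j$ has a path-decomposition $(B_1,\dots,B_n)$ of width at most $a$ with $x_i\in B_i$ for each $i$.
\end{itemize}
We ignore empty vortices. Call a vertex of $G_0$ \emph{exposed} if it lies in no vortex and is adjacent to an apex vertex. Deleting edges preserves an almost-embedding, and creates no exposed vertices.

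The first assertion below is the Graph Minor Structure Theorem of Robertson and Seymour~\cite{RS03}. The second is the apex case of a theorem of Dvo\v{r}\'ak and Thomas~\cite[Theorem~12]{DT14}, as used in~\cite{DMW17,DJMMUW20}. The adhesion is bounded because almost-embeddable graphs have cliques of bounded size~\cite[Lemma~21]{DMW17}.

\begin{thm}[\cite{RS03,DT14}]\label{GMST}
For every graph $X$ there is an integer $a\geq1$ such that every $X$-minor-free graph has a tree-decomposition of adhesion at most $a$ in which every torso has an $a$-almost-embedding. If $X$ is apex, then these almost-embeddings can be chosen to have no exposed vertices.
\end{thm}

We first treat one almost-embedded graph. The way in which vortices are added to the bags is standard; see~\cite{DT14,DMW17}.

\begin{lem}\label{OneTorso}
For all integers $a,b\geq1$ there is an integer $c$ with the following property. Let $G$ have an $a$-almost-embedding, and let $S$ be a set of at most $b$ vertices that includes all exposed vertices. Then $G$ has a layering $\lambda$ with values in $[0,c(\tw(G)+1)]$ that vanishes on $S$, and a tree-decomposition of $\lambda$-width at most $c$ with $S$ in every bag.
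\end{lem}

\begin{proof}
Starting from $G_0$, put a new vertex $r_j$ in each disc $O_j$, and join it to the vertices of $G_0\cap G_j$ within the disc. Add another vertex $r$, and join it to $r_1,\dots,r_p$ and to $S\cap V(G_0)$, using one new handle for each edge. The resulting graph has treewidth at most $k:=\tw(G)+a+1$, and is embedded in a surface of Euler genus at most $g:=3a+2b$. Extend it to a triangulation $\Gamma$ by Lemma~\ref{Triangulate}. By Lemma~\ref{SurfaceLemma}, $\Gamma$ has a layering $\lambda_0$ with $24k+37$ layers and a tree-decomposition $\DD$ of $\lambda_0$-width at most $w:=36(g+1)$.

Define
\[\lambda(v):=\max\{0,\,|\lambda_0(v)-\lambda_0(r)|-2\}\quad\text{for }v\in V(G_0),\]
and $\lambda(v):=0$ for the other vertices of $G$. Then $\lambda$ vanishes on $A$, on $S$, and on every vortex. Each edge of $G$ outside $G_0$ has both ends among these vertices. So $\lambda$ is a layering of $G$, with values in $[0,24k+36]$.

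Fix a vortex $G_j$, with $x_1,\dots,x_n$ and $B_1,\dots,B_n$ as above. The neighbours of $r_j$ in $\Gamma$ form a cycle that visits $x_1,\dots,x_n$ in this cyclic order. Delete one edge of this cycle to get a path $L_j$ that starts at $x_1$ and visits $x_1,\dots,x_n$ in order. For $y\in V(L_j)$, put $W_j(y):=B_i$, where $x_i$ is the last of these vertices that does not come after $y$. Replace each bag $B$ of $\DD$ by
\[(B\cap V(G_0))\cup A\cup S\cup\bigcup_{j=1}^p\ \bigcup_{y\in B\cap V(L_j)}W_j(y).\]
For $v\in V(G_j)$, the vertices $y$ with $v\in W_j(y)$ form a non-empty subpath of $L_j$, which contains $v$ if $v\in V(G_0)$. By (T1), the new bags containing $v$ form a subtree. Every edge of $G$ lies in a new bag, so we have a tree-decomposition of $G$.

Each path $L_j$ lies within three layers of $\lambda_0$. So a new bag has at most $5w+a+b+3wa(a+1)$ vertices with $\lambda=0$, and at most $2w$ vertices in any other layer of $\lambda$.
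\end{proof}

We cannot apply this lemma directly to the torsos in Theorem~\ref{GMST}, since we have no bound on their treewidth in terms of $\tw(G)$. Instead we keep only those added edges that are witnessed by paths of $G$.

Let $G$ be connected, and let $(W_x:x\in V(T))$ be a tree-decomposition of $G$ of adhesion at most $a$, where $a\geq1$. The \emph{reduced torso} $G_x$ is obtained from $G[W_x]$ by making $N(D)$ a clique for each component $D$ of $G-W_x$. (We identify components with their vertex-sets.) Each such set $N(D)$ lies in $W_x\cap W_y$ for some neighbour $y$ of $x$. So $G_x$ is a spanning subgraph of the torso at $x$.

\begin{lem}\label{Reduced}
We have $\tw(G_x)+1\leq a(\tw(G)+1)$. If $G$ has maximum degree at most $\Delta$, then $G_x$ has maximum degree at most $a\Delta$.
\end{lem}

\begin{proof}
Contract each component $D$ of $G-W_x$ to one vertex, and take a tree-decomposition of this minor of width at most $\tw(G)$. In every bag, replace each contracted vertex by its at most $a$ neighbours. By (T1), the result is a tree-decomposition of $G_x$. For the second assertion, each edge of $G$ at a vertex $v\in W_x$ accounts for at most $a$ edges of $G_x$ at $v$.
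\end{proof}

Root $T$ at a node $x_0$. We define a rooted tree of \emph{pieces} $(x,D)$, where $x\in V(T)$ and $D$ is a connected set of vertices that is covered by the bags at $x$ and its descendants. The root piece is $(x_0,V(G))$. A piece $(x,D)$ has one child $(y,D')$ for each component $D'$ of $G[D\setminus W_x]$, where $y$ is the child of $x$ whose subtree covers $D'$. By induction, such a set $D'$ is a component of $G-W_x$, and $N(D')\subseteq W_x\cap W_y$. Put
\[U(x,D):=(W_x\cap D)\cup N(D)\subseteq W_x.\]
These sets form a tree-decomposition of $G$. To see this, note that each vertex $v$ lies in $W_x\cap D$ for exactly one piece $(x,D)$. It then appears exactly in the sets of this piece and of its descendants $(y,D')$ with $v\in N(D')$, and this continues until each of its neighbours in $D$ has appeared with it. For a child $(y,D')$ of $(x,D)$, we have
\begin{equation}\label{Clique}
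U(x,D)\cap U(y,D')=N(D'),\text{ which is a clique of }G_x.
\end{equation}

\begin{proof}[Proof of Lemma~\ref{MainLemma}]
We may assume that $G$ is connected. Take the decomposition from Theorem~\ref{GMST}, with its reduced torsos and pieces. Each $G_x$ inherits an $a$-almost-embedding. In the apex-minor-free case it has no exposed vertices. In the bounded degree case it has at most $a^2\Delta$ exposed vertices, by Lemma~\ref{Reduced}.

For each piece $(x,D)$, apply Lemma~\ref{OneTorso} to $G_x$, with $S$ consisting of $N(D)$ and the exposed vertices. Restrict the result to $U:=U(x,D)$. This gives a layering $\lambda_{x,D}$ of $G_x[U]$ that vanishes on $N(D)$, and a tree-decomposition $\DD_{x,D}$ of $G_x[U]$ of $\lambda_{x,D}$-width at most $c_0$ with $N(D)$ in every bag. Here $c_0$ depends only on $\GG$. By Lemma~\ref{Reduced}, the values of $\lambda_{x,D}$ lie in $[0,M]$, where $M:=c_0a(\tw(G)+1)$.

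We define a layering $\lambda$ of $G$ from the root piece downwards, as in the treatment of clique-sums in~\cite{DMW17}. When we reach $(x,D)$, the function $\lambda$ is already defined on $N(D)$, with values in $\{i,i+1\}$ for some $i$. (At the root, take $i=0$.) Put
\[\lambda(v):=i+\max\{1,\lambda_{x,D}(v)\}\quad\text{for }v\in W_x\cap D.\]
If such a vertex $v$ is adjacent in $G_x$ to a vertex of $N(D)$, then $\lambda(v)=i+1$. Hence $\lambda$ is a layering of $G_x[U]$. Its values on $U$ lie in $[i,i+M]$, and $\DD_{x,D}$ has $\lambda$-width at most $2c_0$. For each child $(y,D')$, by \eqref{Clique}, the set $N(D')$ lies within two consecutive layers, so the construction can continue. This set also lies in some bag of $\DD_{x,D}$, and we join that node to any node of $\DD_{y,D'}$.

We obtain a layering $\lambda$ of $G$ and a tree-decomposition of $G$ of $\lambda$-width at most $2c_0$, in which each bag lies within $M+1$ consecutive layers. Lemma~\ref{Reshape}(b) completes the proof.
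\end{proof}

\begin{proof}[Proof of Theorem~\ref{General}]
We may assume that $G$ is connected. Apply Theorem~\ref{GMST}, and use the tree-decomposition formed by the sets $U(x,D)$. Let $A_x$ be the set of apex vertices of $G_x$. By \eqref{Clique}, deleting the at most $2a$ vertices of $A_x\cup N(D)$ from the torso at $(x,D)$ leaves a subgraph of $G':=G_x-A_x$.

The graph $G'$ has an $a$-almost-embedding with no apex vertices, and hence no exposed vertices. By Lemmas~\ref{OneTorso}, \ref{Reduced} and~\ref{Reshape}(a), it has a layering $\lambda$ with $\tw(G)+1$ layers and a tree-decomposition whose $\lambda$-width is bounded in terms of $a$. Graphs with an $a$-almost-embedding exclude a complete minor whose order depends only on $a$~\cite{JW13}. So Theorem~\ref{ISW}(a) places $G'$ in $H\boxtimes P_{\tw(G)+1}\boxtimes K_{c'}$, with $\tw(H)$ and $c'$ bounded. Finally, $H\boxtimes K_{c'}$ has bounded treewidth.
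\end{proof}

\section{Extensions via shallow minors}\label{sec:Shallow}

A graph is an \emph{$r$-shallow minor} of $Q$ if it is contained in a graph obtained from $Q$ by contracting disjoint connected subgraphs of radius at most $r$. We follow the route used in~\cite{HW25} to transfer bounds on the path to classes that are not minor-closed. The next lemma is the case of a theorem of Hickingbotham and Wood~\cite[Theorem~7]{HiW24} in which one factor is a path.

\begin{lem}[\cite{HiW24}]\label{Shallow}
If $\tw(H)\leq t$, then every $r$-shallow minor of $H\boxtimes P\boxtimes K_c$ is contained in $H'\boxtimes P\boxtimes K_{c(2r+1)^2}$ for some graph $H'$ with $\tw(H')\leq\binom{2r+1+t}{t}-1$.
\end{lem}

\begin{cor}\label{Beyond}
For every apex graph $X$ and all integers $r,\ell\geq1$ there is an integer $w$ with the following property. If $Q$ is $X$-minor-free, then every $n$-vertex $r$-shallow minor $G$ of $Q\boxtimes K_\ell$ is contained in a product of breadth at most $w$ with $|V(P)|\leq\lceil\sqrt n\rceil$.
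\end{cor}

\begin{proof}
By Theorem~\ref{Main} and Lemma~\ref{Shallow}, $G$ is contained in a product of bounded breadth. Such products have bounded degeneracy, so $|E(G)|=O(n)$. Fix a centre and a breadth-first spanning tree in each contracted subgraph. Each edge of $G$ is then represented by a path between two centres with at most $2r$ internal vertices. Keeping only the centres and these paths, we may assume that $|V(Q)|\leq n+2r|E(G)|=O(n)$. Thus $\tw(Q)=O(\sqrt n)$ by~\cite{AST90}. Apply Theorem~\ref{Main} to $Q$ with $m=\lceil\sqrt n\rceil$, and then apply Lemma~\ref{Shallow}.
\end{proof}

A graph is \emph{$k$-planar} if it can be drawn in the plane with at most $k$ crossings on each edge. By the shallow minor descriptions in~\cite{HiW24}, Corollary~\ref{Beyond} applies to $k$-planar graphs and their analogues on any fixed surface, to fan-planar graphs, and to fixed powers of $X$-minor-free graphs of bounded degree.

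\section{Lower bounds}\label{sec:Lower}

To prove Theorem~\ref{Lower}, suppose that $G$ is contained in a product of breadth at most $w$ with $|V(P)|<N/w$. By Observation~\ref{Product}, $G$ has a layering $\lambda$ and a tree-decomposition of $\lambda$-width at most $w$ in which every bag has fewer than $N$ vertices. We derive a contradiction in each case. The induction in (a) adapts the classical argument for searching a tree~\cite{Parsons}.

\begin{proof}[Proof of Theorem~\ref{Lower}(a)]
Put $h:=5w$, so that $T$ has height $2h$. Call the sets $V(T)\times\{i\}$ \emph{rows}. No bag meets all $N$ rows. By (T1) and (T2), some subset $S$ of a bag separates two rows and is disjoint from both. Colour red the component of $G-S$ containing the earlier of these rows, and colour the rest of $G-S$ blue. A subtree $T'$ of $T$ is \emph{red} (or \emph{blue}) \emph{at time $i$} if all of $V(T')\times\{i\}$ has that colour. If it is neither, then $V(T')\times\{i\}$ meets $S$. Each row has diameter $4h$, and so contains at most $w(4h+1)$ vertices of $S$.

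We claim the following for $j=0,\dots,h$. Let $T'$ be a complete ternary subtree of $T$ of height $h+j$ that is red at time $p$ and blue at time $q>p$. Then there are $2h$ consecutive times $i$, strictly between $p$ and $q$, at each of which $V(T')\times\{i\}$ has at least $j+1$ vertices of $S$.

For $j=0$, shrink the interval so that $T'$ is neither red nor blue at any intermediate time. For each $v\in V(T')$, the set $\{v\}\times\{p+1,\dots,q-1\}$ meets $S$. So the number of intermediate times is at least $3^h/(w(4h+1))$. This is at least $2h$, since $3^{5w}\geq10w^2(20w+1)$.

For $j\geq1$, consider the three subtrees below the root of $T'$. Let $p'$ be the last time in $[p,q]$ at which at least two of them are red. Let $q'$ be the first time after $p'$ at which at least two are blue. One of them, say $T''$, is red at time $p'$ and blue at time $q'$. At every time strictly between $p'$ and $q'$, the tree $T'-V(T'')$ is neither red nor blue, and so contributes a vertex of $S$. The claim follows by induction applied to $T''$.

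With $j=h$, we find $2h(h+1)$ vertices of $S$ in $2h$ consecutive rows. They are at pairwise distance less than $6h$, so they lie within $6h$ layers of $\lambda$. Hence $2h(h+1)\leq6hw$, contrary to $h=5w$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Lower}(b)]
Take the $3w\times3w$ grid, and call its vertices \emph{hubs}. Let $L$ be $N$ times its number of edges. Replace each edge by $N$ internally disjoint paths of length $2L$, giving $L$ paths in total. Add a vertex $z$ adjacent to all hubs. The resulting graph $G$ is apex and has treewidth at most $3w+1$.

To see that $G$ is $1$-planar, put the hubs on a line and $z$ below it. Draw the $L$ paths above the line so that any two cross at most once. Each path has fewer than $L$ crossings, so its internal vertices can be placed to separate them.

Now put $z$ in layer $0$, and layer the other vertices by their distance to the set of hubs. For $i=1,\dots,L$, choose a vertex in layer $i$ on the $i$-th path. These vertices and $z$ form a set with one vertex in each layer, whose deletion leaves a forest. Use this set as one part, and let all other parts be singletons. By Observation~\ref{Product}, $G$ is contained in some $H\boxtimes P$ with $\tw(H)\leq2$, which has breadth at most $3$.

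Finally, consider $\lambda$ and the tree-decomposition with bags of size less than $N$. By (T2), any two hubs that are adjacent in the grid share a bag. So the bags restrict to a tree-decomposition of the grid, and some bag contains at least $3w+1$ hubs. All hubs are adjacent to $z$, so they lie within three layers of $\lambda$. This is a contradiction.
\end{proof}

We turn to (Q2). The \emph{path-partition-width} of a graph is the least $b$ such that it has a layering with at most $b$ vertices in each layer. Hendrey and Wood~\cite{HW25} conjectured that, for some constant $c$, every planar graph with treewidth at most $k$, path-partition-width at most $b$, and at most $kb$ vertices is contained in $H\boxtimes P_k\boxtimes K_c$ for a planar graph $H$ with $\tw(H)\leq3$ and $|V(H)|\leq b$. The next proposition disproves this, even if the length of the path is unrestricted. It uses the degree-counting argument known from universal graphs for trees~\cite{CG78}.

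\begin{prop}\label{SizeH}
Let $k\geq2$ and $b:=2^k+1$. There is a planar graph $G$ with $kb$ vertices, treewidth $2$ and path-partition-width at most $b$ such that, whenever $G$ is contained in $H\boxtimes P\boxtimes K_c$,
\[|V(H)|\geq\frac{k\,2^k}{36c^2(\tw(H)+1)}.\]
\end{prop}

\begin{proof}
For $i=1,\dots,k$, let $G_i$ consist of $2^{k-i}$ disjoint stars on $2^i$ vertices each, together with one vertex adjacent to all the others. Let $G$ be the disjoint union of $G_1,\dots,G_k$. Each $G_i$ is planar, has treewidth $2$, and has $b$ vertices, which we may use as one layer.

In any layering, $G_i$ lies within three consecutive layers. So each $G_i$ is contained in $H':=H\boxtimes K_{3c}$. Thus $H'$ has at least $2^{k-i}$ vertices of degree at least $2^i$, for each $i$. It follows that
\[2|E(H')|\geq\sum_{i=1}^k2^{i-1}2^{k-i}=k\,2^{k-1}.\]
On the other hand, $|E(H')|\leq9c^2(|V(H)|+|E(H)|)\leq9c^2(\tw(H)+1)|V(H)|$.
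\end{proof}

\section{Open problems}

\begin{enumerate}
\item Suppose that an $n$-vertex $K_t$-minor-free graph lies in a product of breadth $w$. Does it lie in a product with $|V(P)|=O(\sqrt n)$ whose breadth is bounded in terms of $t$ and $w$? By Theorem~\ref{Lower}, the excluded minor is needed, and $\sqrt n$ cannot be replaced by a function of the treewidth.
\item Without a bound on the path, graphs of Euler genus $g$ admit $\tw(H)\leq3$ with a complete factor of order $O(g+1)$~\cite{DHHW22}, and minor-free graphs of bounded degree admit $\tw(H)\leq3$~\cite{DHMW26}. Do these two results hold with $|V(P)|=O(\tw(G))$?
\item For planar graphs of path-partition-width $b$ and products of bounded breadth, Proposition~\ref{SizeH} shows that $H$ may need $\Omega(b\log b)$ vertices. Is there an upper bound that depends only on $b$?
\end{enumerate}

\end{document}
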